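\documentclass[letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Breaks of quaternion extensions]{On the ramification breaks of
dyadic quaternion extensions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Elder and Hooper cataloged the ramification breaks of the fully
ramified quaternion extensions of a dyadic field containing
$\sqrt{-1}$. We give a short proof of their theorem. A quaternion
extension is cut out by a character of one of its quadratic subfields,
and a single identity for squares in that subfield controls the
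conductor of the character. The argument shows that the catalog
contains the breaks over every dyadic field. When $\sqrt{-1}$ is
present, it also finds exactly which entries are ruled out by the
residue field.
\end{abstract}

\maketitle

\section{Introduction}

The quaternion group of order $8$ supplies the standard example of an
upper ramification break that is not an integer \cite[Ch.~IV]{serre}.
Elder and Hooper \cite{EH} placed this example in a catalog of the
breaks of all fully ramified quaternion extensions of a dyadic field
containing $\sqrt{-1}$. Their proof computes the quadratic defect of a
Kummer generator in a field of degree four. It does so separately in
six ranges, one of which relies on Wyman's classification of the
breaks of cyclic quartic extensions \cite{wyman}. Here we derive the
whole catalog from one computation in a quadratic extension, using
only textbook local class field theory.

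\subsection{Notation}
Throughout, $K$ is a finite extension of $\bQ_2$ with absolute
ramification index $e$ and residue field $\bF_q$. For a finite
extension $F$ of $K$ we write $v_F$, $\pi_F$, $\euO_F$, $\euP_F$ for
its normalized valuation, a prime element, its integers and their
maximal ideal, and we put $U_F^n=1+\euP_F^n$ for $n\geq1$. The
quadratic Hilbert symbol of $K$ is $(\,\cdot\,,\,\cdot\,)$. Finally,
\[
B=\{1,3,\dots,2e-1\}\cup\{2e\},\qquad f(t)=\min\{2t,\,t+e\}.
\]
The set $B$ consists of the breaks of the ramified quadratic
extensions of $K$.

\subsection{Ramification triples}
Let $M/K$ be a fully ramified biquadratic extension with lower breaks
$b_1\leq b_2$. It has a \emph{type} $i\in\{1^*,1,2\}$ and a
\emph{pair} $(s_1,s_2)$. If $b_1<b_2$, the type is $2$ and the pair is
$(b_1,b_2)$.

Suppose that $b_1=b_2=b$. Take generators $\sigma,\gamma$ of
$\Gal(M/K)$ and an element $\rho\in M$ with $v_M(\rho)=b$. There is a
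unique $(q-1)$st root of unity $\omega$ with
$v_M((\gamma-1)\rho+\omega(\sigma-1)\rho)>2b$, and $\omega\neq1$. The
\emph{second refined break} of Byott and Elder \cite{BE05} is
\[
r=v_M\bigl((\gamma\sigma^{[\omega]}-1)\rho\bigr)-b,
\qquad\text{where }\sigma^{[\omega]}=1+\omega(\sigma-1).
\]
Neither $r$ nor the condition $\omega^3=1$ depends on the choices made
\cite[\S2 and Thm~4]{BE09}. The pair of $M$ is $(b,r)$. Its type is
$1^*$ if $\omega^3=1$, and $1$ otherwise.

Now let $N/K$ be a quaternion extension containing $M$. It is fully
ramified, because its quadratic subfields lie in $M$. Its last
nontrivial ramification group is elementary abelian, and so is the
center. Hence its lower breaks are $b_1\leq b_2<b_3$, where $b_3$ is
the break of $N/M$ \cite[IV \S\S1--2]{serre}, and its largest upper
break is
\begin{equation}\label{eq:j}
j(N)=(2b_1+b_2+b_3)/4.
\end{equation}
The \emph{triple} of $N$ is $(s_1,s_2,b_3)$. We write
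$N\in\mathcal Q_i^K$ when $M$ has type $i$.

\subsection{The catalog}
Put $m_i=\min\{2s_1,4e-s_1\}$ for $i=1^*,1$, and $m_2=4e-s_1$. A pair
of integers $(s_1,s_2)$ is \emph{admissible} for type $i$ if
\[
s_1\text{ is odd},\quad 0<s_1<2e,\quad s_1<s_2\leq m_i,\quad
s_2\equiv s_1\bmod 4\ \text{ unless }s_2=m_i.
\]
The set $\mathcal R_i^e\subset\bZ^3$ of \cite[\S1.3]{EH} consists of
the triples $(s_1,s_2,s_3)$ in which $(s_1,s_2)$ is admissible and
$s_3$ is allowed by the following table.
\[
\begin{array}{c|c|c|c|c}
i&\text{lower bound}&\text{upper bound}&\text{class mod }8&
\text{stable value}\\ \hline
1^*&7s_1-2s_2&8e-3s_1&s_1&4e+2s_1-s_2\\
1&5s_1&8e-3s_1&s_1&4e+s_1\\
2&2s_1+3s_2&8e-2s_1-s_2&s_2&4e+s_2
\end{array}
\]
If the lower bound is less than the upper bound (the \emph{unstable}
case), then $s_3$ may be either bound, or any integer between them in
the stated class mod $8$. Otherwise $s_3$ is the stable value.

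\subsection{Statement of main results}

\begin{theorem}[Elder--Hooper]\label{thm:main}
Suppose that $\sqrt{-1}\in K$, and let $i\in\{1^*,1,2\}$. The triple
of every $N\in\mathcal Q_i^K$ lies in $\mathcal R_i^e$. Conversely,
$(s_1,s_2,s_3)\in\mathcal R_i^e$ is the triple of some
$N\in\mathcal Q_i^K$ if and only if none of the following holds:
\begin{enumerate}
\item[(a)] $i=1^*$ and $\bF_4\not\subseteq\bF_q$;
\item[(b)] $i=1$ and $q\leq4$;
\item[(c)] $i=2$, $q=2$ and $3s_1+s_2=4e$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{EH} (we follow the arXiv text) asserts the
converse without exceptions, but (a)--(c) cannot be dropped. In (a)
and (b) there is no root of unity $\omega$ of the required kind, so
$\mathcal Q_i^K$ is empty. Case (c) is less visible. It shows, for
instance, that $(1,5,13)\in\mathcal R_2^2$ does not occur over
$\bQ_2(\sqrt{-1})$.
\end{remark}

We deduce Theorem \ref{thm:main} from a statement that needs no
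hypothesis on $K$, and in which the table is replaced by one number:
\[
t_{1^*}=\frac{5s_1-s_2}{4},\qquad t_1=s_1,\qquad t_2=\frac{s_1+s_2}{2}.
\]

\begin{theorem}\label{thm:fiber}
Let $M/K$ be a fully ramified biquadratic extension, of type $i$ and
with pair $(s_1,s_2)$, that embeds in a quaternion extension. As $N$
runs through the quaternion extensions of $K$ containing $M$, the
values of $j(N)$ are exactly $f(t_i)$ and the elements of $B$ greater
than $f(t_i)$. The triples of these $N$ are exactly the members of
$\mathcal R_i^e$ that begin with $(s_1,s_2)$.
\end{theorem}

For $\sqrt{-1}\notin K$ this contains \cite[Thm 1.2]{EH}, which treats
the stable case of types $1$ and $2$. It also shows that $j(N)$ can
fail to be an integer only when $i=1^*$ and $s_2=m_i$, and that then
$j(N)=3b/2$ and $b_3=3b$. This recovers a result of Fontaine
\cite[Prop 4.5]{fontaine}, and extends its refinement in
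\cite[\S1.5]{EH} to all $K$.

\subsection{Earlier work}
The plan of finding a least ramified $N$ and then twisting it is that
of \cite{EH}, as is the normal form \eqref{eq:normal}. Elder
\cite{elder} has treated characteristic $2$ by reducing
Artin--Schreier generators. His answer is phrased in terms of $j(N)$,
and is formally the case $e=\infty$ of Theorem \ref{thm:fiber}.

Lemma \ref{lem:char} is classical and includes Witt's embedding
criterion \cite{witt}. Minimizing a conductor by extending a character
from a subgroup is a familiar device in the study of two-dimensional
local Galois representations; compare \cite{weil,buhler}. Lemma
\ref{lem:r} is due to Byott and Elder \cite[Prop 4.2]{BE05}, and the
proof we include is a short form, for $p=2$, of their computation in
\cite[\S2.2]{BE09}. Identity \eqref{eq:move} is a dyadic counterpart
of a symmetry that Keating \cite[\S4]{keating} obtained for odd $p$
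from Vostokov's formula; we get it by a standard use of the Steinberg
relation.

What shortens the proof is the reduction in Lemma \ref{lem:key} to a
product of two Hilbert symbols, the evaluation of that product in
Lemma \ref{lem:lambda}, and the construction of embeddable extensions
in \S5.

\section{Embeddability and Conductors}

\subsection{Standard facts}
For a character $\chi$ of $F^*$ of $2$-power order, let $n(\chi)$ be
the largest $n\geq1$ with $\chi(U_F^n)\neq1$, or $0$ if there is none.
The cyclic extension cut out by $\chi$ is unramified if $n(\chi)=0$,
and otherwise has largest upper break $n(\chi)$ \cite[XV \S2]{serre}.
For $k\in K^*$ let $n(k)=n((k,\cdot))$. We use the following facts.
\begin{enumerate}
\item[(F1)] Every square class of $K$ contains a prime element, an
element of $U_K^d\setminus U_K^{d+1}$ with $d<2e$ odd, or an element
of $U_K^{2e}$. The value of $n$ on the class is then $2e$, $2e-d$ or
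$0$, respectively. Moreover $U_K^{2e+1}\subseteq K^{*2}$, and
$(U_K^d,U_K^{d'})=1$ whenever $d+d'>2e$. See \cite[\S63A]{omeara} and
\cite[\S4]{wyman}.
\item[(F2)] Let $L/K$ be a ramified quadratic extension with break $b$
and conjugation $y\mapsto\bar y$. Then $L(\sqrt k)/L$ is cut out by
$\varepsilon_k(y)=(k,y\bar y)$. We have $n(\varepsilon_k)=2n(k)-b$ if
$n(k)>b$, and $n(\varepsilon_k)\leq b$ otherwise
\cite[V \S3, XIII \S4]{serre}.
\item[(F3)] The reciprocity maps are Galois equivariant, and they
carry the inclusion $K^*\subseteq L^*$ to the transfer
\cite[XIII \S4]{serre}.
\end{enumerate}

\subsection{Quaternion characters}
Fix a fully ramified biquadratic extension $M/K$. Its upper breaks are
$b=b_1$ and $h=(b_1+b_2)/2$, so $M=K(\sqrt u,\sqrt v)$ with
\[
n(u)=b\leq h=n(v)=n(uv).
\]
One of $u,v,uv$ has even valuation. By (F1), therefore, $b$ is odd and
less than $2e$, and we may take $u=1-4a$ with $v_K(a)=-b$. Put
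\[
L=K(\xi),\qquad \xi^2-\xi+a=0,\qquad x=\bar\xi-\xi=1-2\xi .
\]
Then $x^2=u$, and $v_L(\xi)=-b$ is odd. Call a character
$\chi\colon L^*\to\mathbb C^*$ a \emph{quaternion character} if
\begin{equation}\label{eq:chi}
\chi(ky^2)=(u,k)\,(v,y\bar y)\qquad\text{for all }k\in K^*,\ y\in L^*.
\end{equation}
This is a condition on the restriction of $\chi$ to
$\Gamma=K^*L^{*2}$.

\begin{lemma}\label{lem:char}
The quaternion extensions $N/K$ containing $M$ are the extensions of
$L$ cut out by quaternion characters $\chi$, and $n(\chi)=2j(N)-b$.
They exist if and only if $(u,u)=(v,-u)$. If $\chi$ is one quaternion
character, the others are the $\chi\varepsilon_k$ with $k\in K^*$.
\end{lemma}

\begin{proof}
Given $N$, the group $H=\Gal(N/L)$ is cyclic of order $4$, and a
faithful character $\chi$ of $H$ satisfies $\chi^2=\varepsilon_v$. The
transfer from $\Gal(N/K)$ to $H$ is trivial on $H$ and sends each
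$g\notin H$ to $g^2\neq1$. Hence $\chi|_{K^*}=(u,\cdot)$ by (F3),
which gives \eqref{eq:chi}.

Conversely, \eqref{eq:chi} gives $\chi^2=\varepsilon_v$ and
$\chi(y\bar y)=1$. So $\chi$ cuts out a cyclic quartic extension $N/L$
that contains $M$ and is Galois over $K$, and the elements outside
$H=\Gal(N/L)$ invert $H$. Since $\chi|_{K^*}\neq1$, (F3) shows that
one of them has nontrivial square. Thus $\Gal(N/K)$ is quaternion. The
lower breaks of $N/L$ are $b_2<b_3$, so
$n(\chi)=(b_2+b_3)/2=2j(N)-b$.

As $K^*\cap L^{*2}=K^{*2}\cup uK^{*2}$, formula \eqref{eq:chi} defines
a character of $\Gamma$ exactly when its two values at $u=x^2$ agree,
that is, when $(u,u)=(v,-u)$. This character then extends to $L^*$.
Finally, Hilbert's Theorem 90 and the identity $\bar y/y=y\bar y/y^2$
show that $\Gamma$ is the kernel of the norm map $L^*\to K^*/K^{*2}$.
So the characters of $L^*/\Gamma$ are the $\varepsilon_k$.
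\end{proof}

\subsection{The smallest conductor}
For $c\in K$, the element $1+c\xi$ has norm $1+c+ac^2$, and
\[
E(c):=\frac{(1+c\xi)^2}{1-ac^2}=1+\frac{c(c+2)}{1-ac^2}\,\xi .
\]
By \eqref{eq:chi}, every quaternion character takes on $E(c)$ the
value
\[
\lambda(c)=(u,\,1-ac^2)\,(v,\,1+c+ac^2).
\]
If $v_K(c)>b/2$, then $1-ac^2$ is a unit, and so
\begin{equation}\label{eq:level}
v_L(E(c)-1)\geq 2f(v_K(c))-b,\qquad
\text{with equality if }v_K(c+2)\leq e.
\end{equation}
The next lemma reduces everything to finding where $\lambda$ becomes
trivial.

\begin{lemma}\label{lem:key}
Suppose that $M$ embeds in a quaternion extension. Let $t$ be a real
number with $f(t)\geq 3b/2$ such that
\begin{enumerate}
\item[(i)] $\lambda(c)=1$ whenever $v_K(c)>t$, and
\item[(ii)] either $f(t)=3b/2$, or $\lambda(c)=-1$ for some $c$ with
$v_K(c)=t$.
\end{enumerate}
Then the values of $j(N)$, for quaternion extensions $N\supset M$, are
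exactly $f(t)$ and the elements of $B$ greater than $f(t)$.
\end{lemma}

\begin{proof}
Put $n_0=2f(t)-b$. This is an integer by (ii), and $n_0\geq2b$. Let
$\chi$ be any quaternion character.

\textbf{Step 1: $n(\chi)\geq n_0$.} The restriction $(u,\cdot)$ of
$\chi$ is nontrivial on $U_K^b\subseteq U_L^{2b}$, which settles the
case $f(t)=3b/2$. Otherwise take $c$ as in (ii). Then $\chi(E(c))=-1$.
Since $t\geq 3b/4$, \eqref{eq:level} applies and gives
$E(c)\in U_L^{n_0}$.

\textbf{Step 2: $\chi$ is trivial on $\Gamma\cap U_L^{n_0+1}$.} Let
$z\in U_L^{n_0+1}$ lie in $K^*y^2$, where $y\in L^*$. If $v_L(y)$ were
odd, we would have $v_L(\bar y/y-1)=b$. As $b<v_L(2)$, squaring would
give $v_L(\bar z/z-1)=2b\leq n_0$, which is false. So $v_L(y)$ is
even, and after scaling by $K^*$ we have $y=1+c\xi$ with $v_K(c)>b/2$.

We may assume that $v_K(c+2)\leq e$. Indeed, since $x^2\in K^*$, we
are free to replace $y$ by
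\[
xy=(1+2ac)-(c+2)\xi,
\]
and hence $c$ by $c'=-(c+2)/(1+2ac)$. If $v_K(c+2)>e$, then $v_K(c)=e$
and $1+2ac$ is a unit, so $v_K(c')>e$ and $v_K(c'+2)=e$.

Now $z=kE(c)$ with $k\in K^*$. In $z-1=(k-1)+k(E(c)-1)$ the first term
lies in $K$ and the second in $K\xi$. Nonzero elements of $K$ and of
$K\xi$ have valuations of different parity, so both terms lie in
$\euP_L^{n_0+1}$. Thus $k\in U_K^{b+1}$, and $v_K(c)>t$ by the
equality in \eqref{eq:level}. By (i), $\chi(z)=(u,k)\lambda(c)=1$.

\textbf{Step 3: twisting.} By Step 2, $\chi|_\Gamma$ extends to a
character $\chi_0$ of $L^*$ that is trivial on $U_L^{n_0+1}$. This is
a quaternion character, so $n(\chi_0)=n_0$ by Step 1. Every quaternion
character is some $\chi_0\varepsilon_k$. If $n(k)>f(t)$, then (F2)
gives $n(\chi_0\varepsilon_k)=2n(k)-b$, so $j(N)=n(k)$. If
$n(k)\leq f(t)$, then (F2) gives $n(\chi_0\varepsilon_k)\leq n_0$.
Step 1 forces equality, so $j(N)=f(t)$.
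\end{proof}

\section{Biquadratic Extensions with One Break}

Assume that $h=b$, and put $\beta=4a$, so that $u=1-\beta$. Since
$v_K(\beta)=2e-b$ is odd, $(\beta,\cdot)$ is nontrivial on $U_K^{2e}$.
Hence $v$ is the product of an element of $U_K^{2e}$ and a norm
$k_0^2-k_1^2\beta$ from $K(\sqrt\beta)$. As $v_K(v)$ is even,
$v_K(k_0^2)<v_K(k_1^2\beta)$. Dividing $v$ by $k_0^2$, we may assume
that
\begin{equation}\label{eq:normal}
u=1-\beta,\qquad v\in(1-A^2\beta)\,U_K^{2e},
\end{equation}
with $A\in K$ and $A^2\beta\in\euP_K$. By (F1), $n(v)=b$ forces $A$ to
be a unit, and $n(uv)=b$ forces $A\not\equiv1\bmod\euP_K$. Let
$\omega$ be the $(q-1)$st root of unity congruent to $A$, and put
$m=v_K(A-\omega)\in\{1,2,\dots,\infty\}$.

\subsection{The second refined break}

\begin{lemma}[Byott--Elder]\label{lem:r}
For suitable $\sigma,\gamma$, the root of unity of \S1.2 is $\omega$.
Moreover
\[
r=b+\min\{4m,\ 4e-2b,\ b\}.
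\]
\end{lemma}

\begin{proof}
Write $v=1-4a'$, so that $a'-A^2a\in\euO_K$. Let $\xi'\in M$ be a root
of $X^2-X+a'$ and put $x'=1-2\xi'$. Note that
$x\equiv x'\equiv1\bmod\euP_M$. Let $\sigma$ and $\gamma$ be the
involutions fixing $\xi$ and $\xi'$ respectively. Then
$\theta=\xi'-A\xi$ satisfies
\[
\sigma\theta=\theta+x',\qquad \gamma\theta=\theta-Ax,\qquad
\theta\cdot\sigma\theta=(a'-A^2a)+(A^2-A)\xi .
\]
The last equation gives $v_M(\theta)=-b$, so we may take
$\rho=1/\theta$. Then $v_M((\sigma-1)\rho)=2b$ and
\[
-\frac{(\gamma-1)\rho}{\omega(\sigma-1)\rho}
=\frac A\omega\cdot\frac{x}{x'}\cdot\frac{\theta+x'}{\theta-Ax}.
\]
Here $x-x'=2(\theta+(A-1)\xi)$, and $x'+Ax$ is a unit. So the three
factors on the right differ from $1$ by elements of $M$ of valuations
$4m$, $4e-2b$ and $b$. These numbers are positive, and they are
distinct because $b$ is odd. Therefore
\[
v_M\bigl((\gamma-1)\rho+\omega(\sigma-1)\rho\bigr)
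=2b+\min\{4m,4e-2b,b\}\leq 3b.
\]
To obtain $(\gamma\sigma^{[\omega]}-1)\rho$ we must add
$\omega(\gamma-1)(\sigma-1)\rho$. This term has valuation greater than
$3b$, since the valuation $2b$ of $(\sigma-1)\rho$ is even.
\end{proof}

\subsection{The evaluation of $\lambda$}
Put $t_0=\max\{3b/4,\ 3b/2-e\}$, so that $f(t_0)=3b/2$.

\begin{lemma}\label{lem:lambda}
If $v_K(c)>t_0$, then $\lambda(c)=\bigl(u,\ 1+(1+A+A^2)c\bigr)$.
\end{lemma}

\begin{proof}
Because $(U_K^{2e},U_K^1)=1$, we may compute as though $v=1-A^2\beta$.
As $n(u)=n(v)=b$, the maps $\psi_u(z)=(u,1+z)$ and $\psi_v(z)=(v,1+z)$
are homomorphisms from the additive group $\{z\in K:v_K(z)>b/2\}$ to
$\{\pm1\}$. This group contains $c$ and $ac^2$.

The element $1+c+ac^2$ is a norm from $K(\sqrt u)$. Replacing $a$ by
$A^2a$ and $c$ by $c/A$, we see that $1+c/A+ac^2$ is a norm from
$K(\sqrt v)$. So $\psi_u(ac^2)=\psi_u(c)$ and
$\psi_v(ac^2)=\psi_v(c/A)$, whence
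\[
\lambda(c)=\psi_u(c)\,\psi_v(c+c/A).
\]
It remains to show that
\begin{equation}\label{eq:move}
\psi_v(z)=\psi_u(A^2z)\qquad\text{when }v_K(z)>t_0.
\end{equation}
For such $z$ we have $v_K(\beta^2z)>3e-b/2>2e$ and
$v_K(\beta z^2)>2e$. By (F1), $1-\beta(1+z)$ equals
$(1-\beta)(1-\beta z)$ up to a square, and $(1-\beta z,1+z)=1$. The
Steinberg relations $(1-\beta(1+z),\beta(1+z))=1$ and
$(1-\beta,\beta)=1$ now give
\[
(1-\beta,\,1+z)=(1-\beta z,\,\beta).
\]
This argument used only the valuations of $\beta$ and $z$. Applied to
the pairs $A^2\beta,z$ and $\beta,A^2z$, it shows that both sides of
\eqref{eq:move} equal $(1-A^2\beta z,\beta)$.
\end{proof}

Since $n(u)=b$, Lemma \ref{lem:lambda} shows that the hypotheses on
$t$ in Lemma \ref{lem:key} hold for
\begin{align*}
t&=\max\{t_0,\ b-v_K(1+A+A^2)\}\\
 &=b-\tfrac14\min\{4v_K(1+A+A^2),\ 4e-2b,\ b\}.
\end{align*}
In type $1$ the element $1+A+A^2$ is a unit, so $t=b=t_1$. In type
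$1^*$ it equals $(A-\omega)(A-\omega^2)$, which has valuation $m$.
Lemma \ref{lem:r} then gives $t=b-(r-b)/4=t_{1^*}$.

\section{Biquadratic Extensions with Two Breaks}

Assume that $h>b$. If $v_K(c)\geq h$, then $v_K(ac^2)\geq2h-b>h>b$,
and so
\[
\lambda(c)=(v,1+c).
\]
Since $n(v)=h$ and $f(h)>f(b)>3b/2$, the hypotheses on $t$ in Lemma
\ref{lem:key} hold for $t=h=t_2$.

\section{Proof of Main Results}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
By \S3 and \S4, Lemma \ref{lem:key} applies with $t=t_i$. This proves
the statement about $j(N)$, and we need only translate it.

The pair of $M$ is admissible. For types $1^*$ and $1$ this follows
from Lemma \ref{lem:r}. For type $2$ it holds because $s_2=2h-b$ with
$b<h$ and $h\in B$.

By \eqref{eq:j}, writing $j=j(N)$,
\[
b_3=4j-2b_1-b_2=b_2+4(j-h),
\]
where $(b_1,b_2)$ is $(s_1,s_2)$ in type $2$ and $(s_1,s_1)$
otherwise. In each row of the table in \S1.3, the substitutions
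$j=2t_i$, $j=2e$ and $j=t_i+e$ produce the lower bound, the upper
bound and the stable value. So the unstable case is $t_i<e$.

If $t_i\geq e$, then $f(t_i)=t_i+e\geq2e$ is the only value of $j$. If
$t_i<e$, the values of $j$ are $2t_i$, $2e$ and the odd integers
between them. In this case $h$ is odd, since either $h=b$ or
$h=t_2<e$. So $j$ is an odd integer exactly when
$b_3\equiv b_2\bmod8$, as the table requires.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Theorem \ref{thm:fiber}, it remains to decide which
admissible pairs $(s_1,s_2)$ belong to an embeddable $M$ of type $i$.
As $-1$ is a square, the embedding condition of Lemma \ref{lem:char}
reads $(u,v)=1$.

Put $d=2e-s_1$ and $W=U_K^d\setminus U_K^{d+1}$. By (F1), $W$
represents exactly the square classes on which $n$ takes the value
$s_1$. For $k\in K^*$, the kernel of $(k,\cdot)$ on $U_K^d$ has index
at most $2$, while $U_K^{d+1}$ has index $q$. Therefore
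\begin{equation}\label{eq:W}
(k,w)=-1\text{ for all }w\in W
\quad\Longleftrightarrow\quad q=2\text{ and }n(k)=d.
\end{equation}

Let $i=2$, and put $h=(s_1+s_2)/2\in B$. The extensions of type $2$
with pair $(s_1,s_2)$ are the $K(\sqrt u,\sqrt v)$ with $u\in W$ and
$n(v)=h$. By \eqref{eq:W}, all of them fail to embed if and only if
$q=2$ and $h=d$. This is (c).

Let $i=1^*$ or $1$. A root of unity $\omega\neq1$ as required for type
$i$ fails to exist exactly in cases (a) and (b). Outside these cases
$q>2$, and we fix such an $\omega$. Put $A=\omega$ if $s_2=m_i$, and
$A=\omega+\pi_K^{(s_2-s_1)/4}$ otherwise. Then $D=1-A^2$ is a unit. By
\eqref{eq:W} there is a $w\in W$ with $(D,w)=1$. Define
\[
u=\frac{D}{w-A^2}=\Bigl(1+\frac{w-1}{D}\Bigr)^{-1},\qquad v=uw.
\]
Then $u\in W$ and $v-1=A^2(u-1)$, so $v\in W$ too. As $uv=u^2w$, the
extension $K(\sqrt u,\sqrt v)$ is biquadratic and fully ramified, with
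the single break $s_1$. It is presented in the form
\eqref{eq:normal}, so by Lemma \ref{lem:r} it has type $i$ and pair
$(s_1,s_2)$. Finally, $-1$ is a square and $A^2-w$ is a norm from
$K(\sqrt w)$, so
\[
(u,v)=(u,w)=(D,w)\,(A^2-w,\,w)=1.\qedhere
\]
\end{proof}

\end{document}
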